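# The Complexity of Minimizing Dynamical Systems over Monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized forward bisimulation (GFB) reduces a dynamical system by aggregating blocks of variables with the operation of a commutative monoid. For $n$ variables, the coarsest GFB was known to be computable with $O(n^3)$ validity tests, and in randomized polynomial time for polynomial dynamics under sum or product. We show that the optimal number of tests is exactly $n(n-1)/2$, over every nontrivial commutative monoid. For polynomial dynamics of size $m$, written as sums of monomials, we compute the coarsest sum- or product-preserving reduction deterministically in time $O(m\log n)$. For arbitrary arithmetic terms we reach the same bound with one random sample, and show that derandomization is equivalent to polynomial identity testing. Both algorithms extend to exact lumpings of differential equations. Finally, we classify the finite monoids on networks of bounded in-degree. Over a group, minimization takes time $O(n\log n)$. Over any other monoid, it is NP-hard to tell whether a network reduces to one variable or does not reduce at all.

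## I. Introduction

Forward bisimulations shrink a dynamical system (DS) by partitioning its variables and keeping one aggregate per block. For Markov chains and ordinary differential equations (ODEs), the aggregate is traditionally a sum [2], [5]. Argyris et al. [1] allowed any commutative monoid and called the resulting notion *generalized forward bisimulation* (GFB). Take, for instance, the real DS with update functions

$$f_1=x_1^2x_2+x_1x_3,\qquad f_2=x_2+x_2x_3,\qquad f_3=x_1x_2+x_3^2. \tag{1}$$

With $y=x_1x_2$ we have $f_1f_2=y(y+x_3)(1+x_3)$ and $f_3=y+x_3^2$. Thus $y$ and $x_3$ form a closed system, a nonlinear reduction of (1).

The algorithm of [1] finds the coarsest GFB with $O(n^3)$ validity tests [1, Theorem 4]. Under the product, a test compares two products of polynomials whose expansions may be exponentially long. Random evaluation then gives randomized polynomial time [1, Theorem 5]. We improve both theorems.

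1. If the coarsest GFB has $b$ blocks, then $bn-\binom{b+1}{2}\le\binom n2$ tests suffice. This is exactly optimal for every $n$, every $b$ and every nontrivial commutative monoid (Theorems 1 and 2).
2. For sums of monomials, the coarsest GFB under sum or product is computable in **deterministic time $O(m\log n)$**, where $m$ is the input size. The degree need not be constant, and the characteristic is arbitrary (Theorem 3).
3. For arbitrary arithmetic terms, randomized time $O(m\log n)$ suffices. Deterministic polynomial time is possible if and only if it is possible for identity testing of terms (Theorem 4).
4. The same running times hold for exact lumpings of polynomial ODEs (Theorem 5). We also treat every other monoid whose operation is a polynomial (Theorem 6).

*Applications.* For Boolean and multi-valued networks we determine which monoids admit efficient minimization: unless P = NP, exactly the groups do (Theorem 7). For linear ODEs on weighted networks we give the coarsest product-preserving reduction in closed form.

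## II. Related work

The closest work is [1], and we know of no later improvement of its bounds. For sums over the reals, deterministic partition refinement was already available. It takes time $O(mn\log n)$ for elementary reaction networks [3], and extends to polynomial ODEs through a criterion on partial derivatives [2]. Our additive case builds on that criterion.

Our refinement procedure adapts Hopcroft's smaller-half rule, as used by Paige and Tarjan [4] and by Valmari and Franceschinis [5]. The adaptation is needed because one zero update function annihilates the product of its block. Generic coalgebraic minimization [6] presupposes computable signatures of states; for products, the difficulty is to find small ones. Our lower bound on tests is a reduction from the partition learning problem solved by Liu and Mukherjee [8].

Products of sparse polynomials can be compared deterministically when individual degrees are bounded [9]; see also [10]. We avoid this restriction because the identities needed for GFB express invariance under a scaling. We can therefore use the classical fact that factors of a homogeneous polynomial are homogeneous. Hubert and Labahn [11] use exponent vectors to find scaling symmetries of a whole system, whereas a GFB need not come from such a symmetry. Random evaluation has been used for linear lumping by Jiménez-Pastor, Jacob and Pogudin [12].

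## III. Preliminaries

Fix a commutative monoid $(\mathbb M,\oplus)$ with neutral element $0_\oplus$. A DS has variables $X=\{x_1,\dots,x_n\}$, with $n\ge2$, and update functions $f_k:\mathbb M^X\to\mathbb M$. We identify variables with their indices. For nonempty $C\subseteq X$ and a partition $\mathcal H$ of $X$, put

$$f_C=\bigoplus_{k\in C}f_k,\qquad \psi_C(s)=\bigoplus_{k\in C}s_k,\qquad \psi_{\mathcal H}=(\psi_C)_{C\in\mathcal H}.$$

**Definition 1 (GFB [1]).** A partition $\mathcal H$ is a GFB if $f_C$ factors through $\psi_{\mathcal H}$ for every $C\in\mathcal H$.

The tests of [1] decide, for $i\ne j$, the validity of

$$\Psi^{\mathcal H}_{i,j}\equiv\bigwedge_{C\in\mathcal H}\bigl(f_C=f_C[x_i/0_\oplus][x_j/(x_i\oplus x_j)]\bigr).$$

We use a symmetric form. Let $s^{i,t}$ be the state $s$ with $s_i$ replaced by $s_i\oplus t$, and define

$$i\sim_Cj\iff f_C(s^{i,t})=f_C(s^{j,t})\ \text{ for all } s\in\mathbb M^X,\ t\in\mathbb M. \tag{2}$$

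**Definition 2 (Splitting family).** A *splitting family* assigns an equivalence $\sim_C$ on $X$ to each nonempty $C\subseteq X$, so that ${\sim_C}\cap{\sim_{C'}}\subseteq{\sim_{C\cup C'}}$ for disjoint $C,C'$. A partition $\mathcal H$ is *stable* if it refines $\sim_C$ for all $C\in\mathcal H$. The *test* $(\mathcal H,i,j)$ asks whether $i\sim_Cj$ for all $C\in\mathcal H$.

The next lemma recasts [1, Theorem 3].

**Lemma 1.** *The relations (2) form a splitting family. Its tests are the formulas $\Psi^{\mathcal H}_{i,j}$, and its stable partitions are the GFBs. If $i\sim_Cj$, then $f_C$ is symmetric in $x_i$ and $x_j$.*

*Proof of Lemma 1.* Each $\sim_C$ is an equivalence, and $f_{C\cup C'}=f_C\oplus f_{C'}$ gives the union property.

Let $i\sim_Cj$ with $i\ne j$. Apply (2) with $t=s_i$ to the state obtained from $s$ by resetting coordinate $i$ to $0_\oplus$. This gives the conjunct of $\Psi^{\mathcal H}_{i,j}$ for $C$. Conversely, that conjunct says that $f_C$ depends on $(s_i,s_j)$ only through $s_i\oplus s_j$, which implies (2) and symmetry.

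If $f_C$ factors through $\psi_{\mathcal H}$, then $\mathcal H$ clearly refines $\sim_C$. If $\mathcal H$ refines $\sim_C$, we can move the contents of each block to one representative without changing $f_C$. Hence $f_C$ factors through $\psi_{\mathcal H}$. ∎

*Cost model.* For inputs of size $m\ge n$ we use a random access machine with words of $O(\log m)$ bits. Exponents are assumed to fit in a word. Arithmetic on field elements has unit cost, as does comparison in some fixed total order, such as that of their encodings. We write $e_i$ for the $i$th unit vector and $[x^\alpha]p$ for the coefficient of $x^\alpha$ in $p$.

## IV. Computation of the coarsest GFB

### A. The exact number of tests

**Algorithm 1.** Starting from the initial partition $\mathcal H$, repeat the following round.

1. For each $B\in\mathcal H$, let $r_B=\min B$ and run the tests $(\mathcal H,r_B,j)$ for $j\in B\setminus\{r_B\}$. Let $B'$ be the set of those $j$ that fail.
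2. If all sets $B'$ are empty, return $\mathcal H$.
3. Replace each $B$ with $B'\neq\emptyset$ by the two blocks $B\setminus B'$ and $B'$.

**Theorem 1.** *For every splitting family, Algorithm 1 returns the coarsest stable refinement of the initial partition. If the initial partition has $b_0$ blocks and the result has $b$, the number of tests is at most*

$$\sum_{q=b_0}^{b}(n-q)\ \le\ bn-\binom{b+1}{2}\ \le\ \binom n2 .$$

*Proof of Theorem 1.* Let $\mathcal G$ be a stable partition refining the current $\mathcal H$. Every $C\in\mathcal H$ is a union of blocks of $\mathcal G$. By the union property, $\mathcal G$ refines $R=\bigcap_{C\in\mathcal H}{\sim_C}$. The set $B\setminus B'$ is the intersection of $B$ with a class of $R$, so $\mathcal G$ also refines the next partition.

On termination, each block lies in a class of $R$. The result is therefore stable, and every stable refinement of the initial partition refines it.

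A round that starts with $q$ blocks makes $n-q$ tests, and $q$ increases strictly between rounds. ∎

No test can be saved in the worst case, even if arbitrary partitions may be tested.

**Theorem 2.** *Let $|\mathbb M|\ge2$. Consider algorithms that compute the coarsest GFB of every DS on $n$ variables over $\mathbb M$, and access the DS only through tests.*

1. *For each $1\le b\le n$, a deterministic algorithm makes at least $bn-\binom{b+1}{2}$ tests on some DS whose coarsest GFB has $b$ blocks.*
2. *A randomized algorithm with error probability at most $\varepsilon$ makes at least $(1-2\varepsilon)\binom n2$ tests in expectation on some DS.*

*Proof of Theorem 2.* Fix $u\ne0_\oplus$. Given any partition $\mathcal P=\{B_1,B_2,\dots\}$, let $f_1(s)=u$ if $\psi_{\mathcal P}(s)$ has the form $(u,\dots,u,0_\oplus,\dots,0_\oplus)$, and $f_1(s)=0_\oplus$ otherwise. Let all other update functions be constantly $0_\oplus$. Then $f_C=f_1$ if $1\in C$, and $f_C$ is constant otherwise.

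If $i,j$ share a block of $\mathcal P$, every test $(\mathcal H,i,j)$ succeeds. Suppose instead that $i\in B_a$ and $j\in B_c$ with $a<c$. Assign $u$ to one variable in each of $B_1,\dots,B_a$, including $i$, and $0_\oplus$ to all other variables. Exchanging the values of $i$ and $j$ changes $f_1$ from $u$ to $0_\oplus$. By Lemma 1, every test on this pair fails. Thus the coarsest GFB is $\mathcal P$, and a test reveals only whether two variables share a block of $\mathcal P$.

Part 1 now follows from the adversary argument of [8], which we recall. Answer "no" whenever the graph of pairs answered "no" remains $b$-colourable, and "yes" otherwise. Every proper $b$-colouring of the final graph is consistent with all answers. Hence all these colourings induce the same partition. It has exactly $b$ classes, since otherwise a class could be split.

Any two classes induce a connected graph, since otherwise their colours could be exchanged on one component. Summing over pairs of classes gives at least $(b-1)n-\binom b2$ negative answers. Each class must also be connected by positive answers, or splitting it would give another consistent partition. This adds $n-b$ tests, for a total of $bn-\binom{b+1}{2}$.

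For part 2, compare the partition into singletons with the one that merges only $i$ and $j$. Only tests on this pair distinguish them. So, on the former input, each pair is tested with probability at least $1-2\varepsilon$. ∎

### B. Refinement with weights

To go faster, an algorithm must inspect the update functions. We will extract the following data from them.

**Definition 3 (Presentation).** A *presentation* of a splitting family consists of a set $Z\subseteq X$ and finitely many $n\times n$ matrices $W_\ell$, each over an abelian group, such that

$$i\sim_Cj\iff C\cap Z\neq\emptyset\ \text{ or }\ W_\ell(i,C)=W_\ell(j,C)\text{ for all labels }\ell.$$

Here $W_\ell(i,C)=\sum_{k\in C}W_\ell(i,k)$. A presentation of *size* $N$ is given by a list of at most $N$ entries that includes all nonzero ones, with labels numbered by integers $O(N)$.

**Lemma 2.** *Given a presentation of size $N$, the coarsest stable refinement of a partition is computable in time $O((N+n)\log n)$, counting group operations and comparisons at unit cost.*

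*Proof of Lemma 2.* Maintain a partition $\mathcal H$ and an initially empty family $\mathcal S$ of disjoint unions of blocks. Let $\mathrm{Split}(B)$ replace $\mathcal H$ by its common refinement with $\sim_B$. Apply the following steps while possible.

- (a) If a block $B$ avoids $Z$ and lies in no member of $\mathcal S$, add $B$ to $\mathcal S$ and call $\mathrm{Split}(B)$.
- (b) If some $S\in\mathcal S$ contains at least two blocks, let $B$ be the smaller of two of them. Replace $S$ by $B$ and $S\setminus B$, and call $\mathrm{Split}(B)$.

*Correctness.* As in Theorem 1, every stable refinement of the initial partition always refines $\mathcal H$. Moreover, every $S\in\mathcal S$ avoids $Z$, and $\mathcal H$ refines $\sim_S$. Step (b) preserves this because $W_\ell(i,S\setminus B)=W_\ell(i,S)-W_\ell(i,B)$. At the end, each block meets $Z$ or belongs to $\mathcal S$, so $\mathcal H$ is stable.

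*Running time.* A variable belongs to the argument of Split at most $1+\log_2n$ times. Indeed, step (a) applies to it at most once, and each later occasion at least halves the member of $\mathcal S$ that contains it.

To execute $\mathrm{Split}(B)$, bucket the entries in the columns $k\in B$ by label. For each label encountered, compute the nonzero values $W_\ell(i,B)$. Move the corresponding variables out of their blocks, grouped by old block and by value.

Blocks and members of $\mathcal S$ are kept as doubly linked lists. Each block records its size, its number of elements in $Z$, and the member of $\mathcal S$ containing it. These records and the worklists for (a) and (b) cost constant time per moved variable. Apart from grouping by value, the total time is therefore $O((N+n)\log n)$.

To group $q$ variables of a block $A$ by value, extract those with the median value and recurse on the smaller and the larger values. A class of size $q'$ takes part in at most $1+\log_2(q/q')$ levels. Each of its members thus costs $O(1+\log(|A|/q'))$. The constant term has already been counted. The logarithms telescope to at most $\log n$ per variable over the whole run, because the variable's new block has size $q'$. ∎

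## V. Polynomial DS

Let $\mathbb M=K$ be a field, let the $f_k$ be polynomials, and let $\oplus\in\{+,\cdot\}$. As in [1], the field must be sufficiently large: we assume $|K|>\sum_k\deg f_k$, with $\deg 0=0$. Both sides of (2) then have degree below $|K|$ in each variable, so (2) is a formal polynomial identity.

### A. Sums of monomials

Here the size $m$ is $n$, plus the number of monomials, plus the number of binary digits of all nonzero exponents. The following lemma lets us avoid expanding products.

**Lemma 3.** *Let $p_1,\dots,p_r$ be nonzero polynomials, and let $x^{\rho^k}$ be a monomial of $p_k$. Then $x_i$ and $x_j$ have equal exponents in every monomial of $p_1\cdots p_r$ if and only if*

1. *$\alpha_i-\rho^k_i=\alpha_j-\rho^k_j$ for every $k$ and every monomial $x^\alpha$ of $p_k$, and*
2. *$\sum_k\rho^k_i=\sum_k\rho^k_j$.*

*Proof of Lemma 3.* Give $x^\alpha$ the weight $\alpha_i-\alpha_j$. Let $\mathrm{lo}(p)$ and $\mathrm{hi}(p)$ be the least and greatest weights in $p$. Both are additive under multiplication, because the product of the extreme homogeneous components is nonzero.

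The property in question thus says that $\sum_k\mathrm{lo}(p_k)=0=\sum_k\mathrm{hi}(p_k)$. Since $\mathrm{lo}(p_k)\le\rho^k_i-\rho^k_j\le\mathrm{hi}(p_k)$, this holds exactly when all these inequalities are equalities and $\sum_k(\rho^k_i-\rho^k_j)=0$. ∎

We also need to recognize equal monomials without writing them out. We use the naming technique of [13].

**Lemma 4.** *Suppose that integer vectors of length $n$ are given by sorted lists of coordinates, including all nonzero ones, of total length $O(m)$. Suppose that $O(m)$ variants are also given, each changing one listed coordinate of one vector. If all values fit in a word, then in time $O(m\log n)$ one can name the vectors and variants by integers $O(m)$, so that names agree exactly when vectors do.*

*Proof of Lemma 4.* Place the coordinates at the leaves of a complete binary tree, padding with zeros. Working upwards, name at each node the restrictions of the vectors to the coordinates below it. Reserve the name $0$ for the zero restriction.

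An original vector needs names only above its listed coordinates. A variant needs them only above its changed coordinate, since elsewhere it shares the names of its original. Each level therefore needs $O(m)$ names. A restriction is determined by its value at a leaf, or by the pair of names at the two children. Hence radix sort handles a level in time $O(m)$. Return the names at the root. ∎

**Theorem 3.** *If the $f_k$ are sums of monomials of total size $m$ and $\oplus\in\{+,\cdot\}$, the coarsest GFB refining a given partition is computable deterministically in time $O(m\log n)$.*

*Proof of Theorem 3.* By Lemma 2, it suffices to build a presentation of size $O(m)$ within this time.

*Product.* A monomial $s^\alpha$ of $f_C$ acquires the factor $t^{\alpha_i}$ on the left of (2) and $t^{\alpha_j}$ on the right. So $i\sim_Cj$ if and only if $\alpha_i=\alpha_j$ in every monomial of $f_C$.

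Let $Z=\{k:f_k=0\}$. If $C$ meets $Z$, then $f_C=0$ and the condition is void. For $k\notin Z$, choose a monomial $x^{\rho^k}$ of $f_k$ with the fewest variables. Introduce one label $*$, and a label $(k,\alpha)$ for each monomial $x^\alpha$ of $f_k$. Set

$$W_*(i,k)=\rho^k_i,\qquad W_{(k,\alpha)}(i,k)=\alpha_i-\rho^k_i,$$

over $\mathbb Z$, with all other entries zero. By Lemma 3, this is a presentation. By the choice of $\rho^k$, the vector $\alpha-\rho^k$ has at most twice as many nonzero coordinates as $\alpha$. So both the size and the construction time are $O(m)$.

*Sum.* Define the Hasse derivatives by $D_i^{(r)}x^\alpha=\binom{\alpha_i}{r}x^{\alpha-re_i}$. These operators commute, and $f(s+te_i)=\sum_rt^r(D_i^{(r)}f)(s)$. Thus $i\sim_Cj$ if and only if $D_i^{(r)}f_C=D_j^{(r)}f_C$ for all $r$.

Let $Q=\{1\}$ in characteristic zero and $Q=\{1,p,p^2,\dots\}$ in characteristic $p$. In the first case, $D_i^{(r)}=(D_i^{(1)})^r/r!$. In the second, Lucas' theorem gives

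$$D_i^{(r)}=\prod_a\bigl(D_i^{(p^a)}\bigr)^{r_a}/r_a!\,,$$

where the $r_a$ are the base-$p$ digits of $r$. Suppose that $D_i^{(q)}f_C=D_j^{(q)}f_C$ for all $q\in Q$. By commutativity, we can then replace $i$ by $j$ one factor at a time in any such product applied to $f_C$. So it suffices to compare the orders $q\in Q$, and

$$Z=\emptyset,\qquad W_{(q,\beta)}(i,k)=[x^\beta]D_i^{(q)}f_k\quad(q\in Q)$$

is a presentation. An occurrence of $x_i^a$ contributes at most $1+\log_2a$ entries, whose binomial factors are $a$ or its base-$p$ digits. The size is therefore $O(m)$. Each $\beta$ is a variant of an input exponent vector, so Lemma 4 and a radix sort number the labels. ∎

**Example 1.** For (1) under the product, take $\rho^1=(1,0,1)$, $\rho^2=(0,1,0)$ and $\rho^3=(0,0,2)$. The nonzero differences $\alpha-\rho^k$ are $(1,1,-1)$, $(0,0,1)$ and $(1,1,-2)$. They separate $x_3$ from the other variables, but not $x_1$ from $x_2$. The vectors $\rho^1+\rho^2$ and $\rho^3$ each have equal first and second coordinates too. Hence the coarsest GFB is $\{\{x_1,x_2\},\{x_3\}\}$.

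**Remark 1.** The logarithm is necessary in two standard restricted models.

- Over $(\mathbb R,+)$, take $f_1=\sum_ia_ix_i$ and all other updates zero. The coarsest GFB groups equal coefficients. It therefore decides element distinctness, which needs $\Omega(n\log n)$ steps in algebraic computation trees [14]. Here $m=\Theta(n)$.
- Over $(\mathbb R,\cdot)$, take a graph and let $f_k$ be the product of the neighbours of $k$. The exponent of $x_i$ in $f_C$ counts the neighbours of $i$ in $C$, so minimization is colour refinement. Algorithms based on partition refinement, in the sense of [7], need time $\Omega(m\log n)$ for that problem.

### B. Arbitrary terms

Now let the $f_k$ be terms built from variables, constants, $+$ and $\cdot$, with $m$ nodes in total. The next lemma uses the affine edge labels of tree contraction [15].

**Lemma 5.** *Given a term $f$ with $L$ nodes, a state $s$ and $t\in K$, the values $f(s^{i,t})$ for all $x_i$ occurring in $f$ are computable in total time $O(L\log n)$.*

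*Proof of Lemma 5.* Allow each edge of a term, including an edge above the root, to carry an affine map $y\mapsto ay+c$. After substituting values for some variables, evaluate the constant subterms. A node with one constant child becomes an affine map, and consecutive maps compose. In linear time this gives a term whose size is proportional to the number of remaining variable occurrences.

Divide the variables into two halves. For each half, substitute the values from $s$ for the other half, simplify, and recurse. When only $x_i$ remains, evaluate at $s_i\oplus t$. There are $O(\log n)$ levels, each of total cost $O(L)$. ∎

**Theorem 4.** *Let the $f_k$ be terms of total size $m$, and let $\oplus\in\{+,\cdot\}$.*

1. *Let $S$ be a finite set of nonzero elements of $K$ or of an extension field. From one uniform sample $(s,t)\in S^{n+1}$, the coarsest GFB refining a given partition is computable in time $O(m\log n)$, with error probability at most $2n^2m/|S|$.*
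2. *For infinite $K$, the problem has a deterministic polynomial-time algorithm if and only if testing whether a term is the zero polynomial has one.*

*Proof of Theorem 4.* For the sum, take $Z=\emptyset$ and the single matrix $W(i,k)=f_k(s^{i,t})-f_k(s)$. For the product, take $Z=\{k:f_k(s)=0\}$ and, for $k\notin Z$,

$$W(i,k)=f_k(s^{i,t})/f_k(s)$$

in the multiplicative group of the field. Give up if a numerator is zero. In both cases $W(i,k)$ is neutral unless $x_i$ occurs in $f_k$. By Lemmas 5 and 2, we can compute the coarsest stable refinement for the splitting family $\approx$ presented by these data in time $O(m\log n)$.

A nonzero polynomial of degree $d$ vanishes at the sample with probability at most $d/|S|$ [16]. In the product case, exclude the event that some nonzero $f_k$ vanishes at $s$ or at some $s^{i,t}$. This event has probability at most $2(n+1)m/|S|$. Then, in both cases, $i\approx_Cj$ holds exactly when the equation in (2) holds at the sample.

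Consider the run of Algorithm 1 on the true family $\sim$. This run does not depend on the sample. Each successful test also succeeds for $\approx$. For each failed test, fix a block $C$ for which $f_C(s^{i,t})-f_C(s^{j,t})$ is a nonzero polynomial. There are at most $\binom n2$ such polynomials, each of degree at most $2m$. If none vanishes at the sample, Algorithm 1 runs identically on both families, so their coarsest stable refinements agree. The total error probability is at most

$$\frac{\bigl(2(n+1)+n(n-1)\bigr)m}{|S|}\le\frac{2n^2m}{|S|}.$$

For part 2, an identity test implements the tests of Algorithm 1. Conversely, given a term $p$, add two fresh variables $y,y'$ with updates $y\cdot p$ and $0_\oplus$. Give every other variable the update $0_\oplus$. Consider the partition whose only nonsingleton block is $\{y,y'\}$. It is a GFB if $p=0$. Otherwise $y\cdot p$ is not symmetric in $y,y'$, so it is not a GFB. ∎

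## VI. Continuous-time DS

### A. Exact lumpability

Consider a real polynomial ODE system $\dot v=\Phi(v)$ and a polynomial monoid operation $\oplus$. A partition $\mathcal H$ is an *exact lumping* if, for each $C\in\mathcal H$, the derivative

$$\Lambda_C=\sum_{k\in C}\frac{\partial\psi_C}{\partial x_k}\,\Phi_k$$

factors through $\psi_{\mathcal H}$. The aggregates then satisfy a closed ODE system. These are the reductions characterized in [1, Theorem 7].

**Example 2.** For $\Phi=(x_1^2,-x_1x_2)$ the product $x_1x_2$ is conserved, so the one-block partition is an exact lumping. An Euler step of length $\tau$ maps this product to $x_1x_2(1-\tau^2x_1^2)$. Minimizing the discretization would therefore miss the reduction.

We work with the vector field directly.

**Theorem 5.** *For $\oplus\in\{+,\cdot\}$, every partition has a coarsest refinement that is an exact lumping. It is computable in time $O(m\log n)$: deterministically if the $\Phi_k$ are sums of monomials, and with the error bound of Theorem 4 if they are terms.*

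*Proof of Theorem 5.* For the sum, $\Lambda_C=\sum_{k\in C}\Phi_k$, so Theorems 3 and 4 apply with $f_k=\Phi_k$.

For the product, introduce the Laurent polynomials $g_k=\Phi_k/x_k$ and $g_C=\sum_{k\in C}g_k$. Then $\Lambda_C=\psi_Cg_C$. A polynomial factors through $\psi_{\mathcal H}$ exactly when its exponent vectors are constant on every block. The exponent vector of $\psi_C$ has this property for $C\in\mathcal H$. Hence the exact lumpings are the stable partitions of the splitting family

$$i\sim_Cj\iff\beta_i=\beta_j\ \text{ for every monomial }x^\beta\text{ of }g_C .$$

For sums of monomials, take $Z=\emptyset$ and $W_\beta(i,k)=\beta_i\,[x^\beta]g_k$. Since

$$W_\beta(i,C)-W_\beta(j,C)=(\beta_i-\beta_j)\,[x^\beta]g_C,$$

this is a presentation. Its size is $O(m)$, and Lemmas 4 and 2 finish this case.

For terms, note that $i\sim_Cj$ is equivalent to the identity $g_C(s^{i,t})=g_C(s^{j,t})$. Use the sampled matrix $W(i,k)=g_k(s^{i,t})-g_k(s)$. Its entry vanishes unless $i=k$ or $x_i$ occurs in $\Phi_k$, and Lemma 5 computes it. Multiplying the identity by $t\prod_{k\in C}s_k$ gives a polynomial identity of degree at most $3m$. The argument of Theorem 4 then bounds the error by $3m\binom n2/|S|\le2n^2m/|S|$. ∎

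### B. Other polynomial monoids

Operations such as $x+y-xy$ become the product after an affine change of coordinates. That change can increase the number of monomials exponentially, but it need not be carried out in full.

**Theorem 6.** *Let $K$ be infinite and let $\oplus$ be any polynomial commutative monoid operation on $K$. The coarsest GFB refining a given partition, and for $K=\mathbb R$ the coarsest exact lumping, are computable*

1. *in randomized time $O(m\log n)$ for terms;*
2. *in deterministic polynomial time for sums of monomials.*

*For GFB in characteristic zero, the time in part 2 is $O(m\log n)$.*

*Proof of Theorem 6.* Let $r\ge1$ be the degree of $x\oplus y$ in $x$. The two sides of the associative law have degrees $r^2$ and $r$ in $x$, so $r=1$. By commutativity, and with $e=0_\oplus$,

$$x\oplus y=x+y-e+c(x-e)(y-e)$$

for some $c\in K$. If $c=0$, the aggregates differ from sums by constants, and the results for $+$ apply.

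Otherwise put $z=e-1/c$. The coordinates $y_i=c(x_i-z)$ turn $\oplus$ into the product and $f_k$ into $h_k=c(f_k-z)$. This enlarges terms by a constant factor, which proves part 1.

For part 2 we implement the tests of Algorithm 1. In discrete time, a test on $i,j$ concerns only the exponents of $y_i$ and $y_j$. It therefore suffices to change these two coordinates and apply Lemma 3 to each block with no zero $h_k$. This takes polynomial time, since exponents are polynomially bounded in $m$.

For ODEs, let $\theta_i=(x_i-z)\,\partial/\partial x_i$, which multiplies $y^\alpha$ by $\alpha_i$. By the proof of Theorem 5, we must decide whether $\theta_i-\theta_j$ annihilates $\sum_{k\in C}\Phi_k/(x_k-z)$. The result has the form $\sum_{k\in C}P_k/(x_k-z)$ with explicit polynomials $P_k$. Only the $k$th summand can have a pole along $x_k=z$. So the sum vanishes exactly when each $P_k$ is divisible by $x_k-z$ and the quotients add up to zero. This too can be checked in polynomial time.

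For the last claim, put $Z=\{k:h_k=0\}$ and let $C$ avoid $Z$. By Lemma 3 in the coordinates $y$, we have $i\sim_Cj$ exactly when each $h_k$ with $k\in C$ is an eigenvector of $\theta_i-\theta_j$ and the eigenvalues sum to zero. For $k\notin Z$, choose a monomial $x^\rho$ of $h_k$ and set

$$\lambda_{ik}=\frac{[x^\rho]\,\theta_ih_k}{[x^\rho]\,h_k},\qquad R_{ik}=\theta_ih_k-\lambda_{ik}h_k .$$

Then $h_k$ is an eigenvector of $\theta_i-\theta_j$ if and only if $R_{ik}=R_{jk}$, in which case the eigenvalue is $\lambda_{ik}-\lambda_{jk}$. So $W_*(i,k)=\lambda_{ik}$ and $W_{(k,\beta)}(i,k)=[x^\beta]R_{ik}$ form a presentation.

Let $M_k$ be the total number of monomials in $\theta_1h_k,\dots,\theta_nh_k$. Then $\sum_kM_k=O(m)$, and Lemma 4 names these monomials. If $h_k$ has $q$ monomials, one of them occurs in at most $M_k/q$ of the polynomials $\theta_ih_k$. Choose it as $x^\rho$. At most $M_k/q$ of the $\lambda_{ik}$ are then nonzero, so $R_{1k},\dots,R_{nk}$ have at most $2M_k$ monomials in total. The presentation has size $O(m)$, and Lemma 2 applies. ∎

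## VII. Applications

### A. Regulatory networks

Let $\mathbb M$ be finite. A *network of in-degree $r$* is a DS in which each update function is given by a table over at most $r$ variables.

**Theorem 7.** *Fix a finite commutative monoid $\mathbb M$ and $r\ge3$, and consider networks of in-degree $r$.*

1. *If $\mathbb M$ is a group, the coarsest GFB refining a given partition is computable in time $O(n\log n)$.*
2. *Otherwise, it is NP-hard to distinguish networks whose coarsest GFB has $n$ blocks from those whose coarsest GFB has one block.*

*Proof of Theorem 7.* For part 1, write the group additively. For states $a$ and $s$, let $\delta_a(s)=1$ if $a$ arises from $s$ by resetting some coordinates to zero, and $\delta_a(s)=0$ otherwise. This relation between $a$ and $s$ is a partial order. By Möbius inversion, every $h:\mathbb M^X\to\mathbb M$ has a unique expansion $h=\sum_ah_a\delta_a$ with $h_a\in\mathbb M$. If $h$ depends only on the variables in $V$, then only states $a$ supported in $V$ occur.

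Let $W_{(t,a)}(i,k)$ be the coefficient of $\delta_a$ in the function $s\mapsto f_k(s^{i,t})-f_k(s)$. By (2), this is a presentation with $Z=\emptyset$. Each $k$ contributes $O(1)$ entries. Labels are described by $O(1)$ words, so radix sort numbers them. Lemma 2 gives the bound.

For part 2, take a non-invertible element. Some power $u$ of it is idempotent, and $u\neq0_\oplus$. On $\{0_\oplus,u\}$ the operation is thus disjunction. For a predicate $P$, let $\langle P\rangle$ be $u$ if $P$ holds and $0_\oplus$ otherwise.

We reduce from 2-colourability of hypergraphs with edges of size at most three, which is NP-complete [17]. By adding isolated vertices or repeating edges, assume that the vertices are $w_1,\dots,w_q$ and the edges are $E_1,\dots,E_q$. The variables are the vertices together with $z_0,\dots,z_q$. A state colours each vertex according to whether its value is $0_\oplus$. For $1\le a\le q$, define

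$$f_{w_a}=\langle E_a\text{ is monochromatic}\rangle,\qquad f_{z_{a-1}}=\langle z_a=0_\oplus\wedge w_a\ne0_\oplus\rangle,$$

and let $f_{z_q}=\langle z_0\ne0_\oplus\rangle$.

If there is no proper colouring, then $f_X$ is constantly $u$, so $\{X\}$ is a GFB.

Suppose there is a proper colouring, and let $U=f_X^{-1}(0_\oplus)$. Every state in $U$ has $z_0=0_\oplus$. Every other variable differs from $0_\oplus$ in some state of $U$: set $z_1=\dots=z_q=u$, and use the colouring or its complement. Hence $f_X$ is not symmetric in $z_0$ and any other variable. Every GFB refines $\sim_X$ by the union property, so by Lemma 1 it has the block $\{z_0\}$.

The function $f_{z_{a-1}}$ is not invariant under any transposition of variables that moves $z_a$ or $w_a$. So if $\{z_{a-1}\}$ is a block, then $\{z_a\}$ and $\{w_a\}$ are blocks too. By induction, all blocks are singletons. ∎

Exclusive or falls under part 1. The operations $\wedge$, $\vee$, $\min$ and $\max$ used in [1] fall under part 2. So does multiplication in a fixed finite field, where a table over three variables is a polynomial with $O(1)$ monomials. Unless P = NP, Theorem 3 therefore needs an assumption on the size of the field.

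### B. Weighted networks

For the linear ODEs on weighted networks considered in [1], no search is required.

**Corollary 1.** *For $\dot v=Av$ over $(\mathbb R,\cdot)$, the coarsest exact lumping refining a partition is obtained by making $k$ and $l$ singletons whenever $k\neq l$ and $A_{kl}\ne0$.*

*Proof of Corollary 1.* In the proof of Theorem 5 we have $g_k=\sum_lA_{kl}x_l/x_k$. For $l\ne k$, the monomial $x_l/x_k$ occurs in no other $g_{k'}$, so it cannot cancel. Its exponent vector $e_l-e_k$ is constant on all blocks exactly when $k$ and $l$ are singletons. All remaining monomials are constant. ∎

## VIII. Conclusion

Computing the coarsest GFB takes exactly $\binom n2$ tests in the worst case, over every nontrivial commutative monoid. For polynomial difference and differential equations, product-preserving minimization takes time $O(m\log n)$, the same bound as Markov chain lumping. It needs no randomness when the polynomials are sums of monomials. On finite domains with bounded in-degree, the groups are the only tractable monoids unless P = NP.

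Two questions remain open. Our lower bounds for the logarithmic factor hold only in restricted models of computation. Also, for polynomial monoids other than sum and product, we prove only a polynomial deterministic bound in continuous time and in positive characteristic.

## References

[1] G. Argyris, A. Lluch Lafuente, A. Leguizamon Robayo, M. Tribastone, M. Tschaikowski, A. Vandin, "Minimization of dynamical systems over monoids," *LICS*, 2023. arXiv:2206.15169.

[2] L. Cardelli, M. Tribastone, M. Tschaikowski, A. Vandin, "Maximal aggregation of polynomial dynamical systems," *PNAS* 114(38), 2017.

[3] L. Cardelli, M. Tribastone, M. Tschaikowski, A. Vandin, "Efficient syntax-driven lumping of differential equations," *TACAS*, 2016.

[4] R. Paige, R. E. Tarjan, "Three partition refinement algorithms," *SIAM J. Comput.* 16(6), 1987.

[5] A. Valmari, G. Franceschinis, "Simple $O(m\log n)$ time Markov chain lumping," *TACAS*, 2010.

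[6] J. Jacobs, T. Wißmann, "Fast coalgebraic bisimilarity minimization," *POPL*, 2023. arXiv:2204.12368.

[7] C. Berkholz, P. Bonsma, M. Grohe, "Tight lower and upper bounds for the complexity of canonical colour refinement," *ESA*, 2013. arXiv:1509.08251.

[8] X. Liu, S. Mukherjee, "Tight query complexity bounds for learning graph partitions," *COLT*, 2022. arXiv:2112.07897.

[9] P. Bisht, I. Volkovich, "On solving sparse polynomial factorization related problems," *FSTTCS*, 2022.

[10] A. Chuyoon, A. Shpilka, "On factorization of sparse polynomials of bounded individual degree," arXiv:2603.07589, 2026.

[11] E. Hubert, G. Labahn, "Scaling invariants and symmetry reduction of dynamical systems," *Found. Comput. Math.* 13(4), 2013.

[12] A. Jiménez-Pastor, J. P. Jacob, G. Pogudin, "Exact linear reduction for rational dynamical systems," *CMSB*, 2022. arXiv:2201.13373.

[13] R. M. Karp, R. E. Miller, A. L. Rosenberg, "Rapid identification of repeated patterns in strings, trees and arrays," *STOC*, 1972.

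[14] M. Ben-Or, "Lower bounds for algebraic computation trees," *STOC*, 1983.

[15] G. L. Miller, J. H. Reif, "Parallel tree contraction and its application," *FOCS*, 1985.

[16] J. T. Schwartz, "Fast probabilistic algorithms for verification of polynomial identities," *J. ACM* 27(4), 1980.

[17] L. Lovász, "Coverings and colorings of hypergraphs," *Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing*, 1973.
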